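# The Signature Kernel has a sharp threshold between linear and quadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The signature kernel of two time series with $n$ samples is usually computed by solving a Goursat PDE on an $n\times n$ grid. Here we determine when this quadratic cost can be avoided. Consider paths of length at most $L$ in $\mathbb R^d$ and an additive error $\varepsilon$, with $d$, $L$ and $\log(1/\varepsilon)$ subpolynomial in $n$. If $(L+\log(1/\varepsilon))\log d$ is much smaller than $\log^2 n$, we compute the kernel in time $n^{1+o(1)}$. If it is much larger, time $n^{2-o(1)}$ is necessary unless the Strong Exponential Time Hypothesis fails. Already for planar paths of polylogarithmic length, it is that hard to tell a kernel value near $1$ from one above $n$. In addition, we find the optimal running time for rough paths in terms of their $p$-variation, and show that the threshold of $\log^2 n$ digits holds on average for Brownian motion. Finally, we derive consequences for truncated kernels, the maximum mean discrepancy and Gaussian lifts.

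## 1. Introduction

Price feeds, wearable sensors and speech produce streams with millions of samples. A method for comparing two such streams is usable only if its cost grows slowly with the number $n$ of samples. The signature kernel is a widely used method of comparison, but its standard algorithms take time quadratic in $n$.

**Definition 1.1.** Let $V=\mathbb R^d$, $d\ge2$, with standard basis $e_1,\dots,e_d$. Let $T((V))=\prod_{j\ge0}V^{\otimes j}$ be the tensor algebra, with its product written as juxtaposition. Declaring the words in the letters $e_i$ orthonormal gives an inner product with norm $\|\cdot\|$. For $g=(g_0,g_1,\dots)$ put $\|g\|_1=\sum_j\|g_j\|$. Then
$$\|g\|\le\|g\|_1,\qquad \|gh\|_1\le\|g\|_1\|h\|_1,\qquad \|gh\|\le\|g\|\,\|h\|_1. \tag{1.1}$$

**Definition 1.2.** Let $x:[0,1]\to V$ be a continuous path of finite length $\ell(x)$. Its signature $S(x)_{s,t}$ has levels
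$$S_j(x)_{s,t}=\int_{s<u_1<\dots<u_j<t}dx_{u_1}\cdots dx_{u_j},$$
and we write $S(x)=S(x)_{0,1}$. The *signature kernel* and the *size* of a path are
$$k(x,y)=\langle S(x),S(y)\rangle,\qquad B(x)=\sup_{s\le t}\|S(x)_{s,t}\|_1 .$$

We use the following standard facts [18]. Concatenating paths multiplies their signatures. The reversed path has signature $S(x)^{-1}$, whose levels have the same norms as those of $S(x)$. Moreover $S_j(zx)=z^jS_j(x)$ and $\|S_j(x)\|\le\ell(x)^j/j!$, so $B(x)\le e^{\ell(x)}$. Expanding the iterated integrals of a sum of two paths gives
$$S(x+w)=S(x)+\sum_{j\ge1}T_j,\qquad \|T_j\|_1\le B(x)^{j+1}\frac{\ell(w)^j}{j!}, \tag{1.2}$$
where $T_j=\int_{u_1<\dots<u_j}S(x)_{0,u_1}dw_{u_1}S(x)_{u_1,u_2}\cdots dw_{u_j}S(x)_{u_j,1}$.

Király and Oberhauser [2] computed truncations of $k$ by dynamic programming. Salvi, Cass, Foster, Lyons and Yang [1] removed the truncation by showing that the kernel solves the Goursat problem $\partial_s\partial_tk=\langle\dot x_s,\dot y_t\rangle k$. They singled out the quadratic cost as the obstacle for long series, and spread it over parallel threads. Later solvers [3, 4] gain accuracy and save memory, but still visit all $n^2$ cells.

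The alternatives each give something up. Explicit signatures truncated at level $m$ cost about $nd^m$. Random features [5] take linear time but carry a Monte Carlo error. The log-PDE method [6] coarsens the grid, with error bounds whose constants depend on the roughness of the paths. We know of no earlier superlinear lower bound for the signature kernel.

Our goal is to locate the boundary between almost linear and quadratic time. In Section 2 we state the threshold theorem and give the algorithms. In Section 3 we prove the lower bound, by writing an orthogonal vectors instance into a single level of the signature. In Section 4 we treat rough paths and Brownian motion, and in Section 5 we turn to quantities used in data science.

**Remark 1.3.** Our fast scheme is a discrete relative of the log-PDE method. The idea of coarsening the grid with higher iterated integrals, and closing the system with tensor-valued unknowns, is due to [6]. We add an adaptive partition, an order that grows with $n$, and a stability analysis. Quadratic lower bounds from orthogonal vectors are known for edit distance, longest common subsequence and dynamic time warping [7, 8, 9]. They are also known for Gaussian kernel problems on $n$ points in high dimension [10], where thresholds occur as well [11]. Computing with nested commutators goes back to Barrington [12]. Average-case reductions by extrapolation are due to Lipton [13]; see [14] for Gaussian inputs and [15] for the fine-grained setting.

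## 2. The Signature Kernel has a sharp complexity threshold

Logarithms are to base 2. Running times refer to a random access machine with $O(\log n)$-bit words and include the cost of arithmetic. Randomised algorithms succeed with probability $2/3$, which can be amplified by taking medians.

**Definition 2.1.** An *$n$-segment path* is a piecewise linear path given by $n$ increments of norm at most $1$, whose coordinates are multiples of $2^{-b}$. Zero increments are allowed. Unless stated otherwise, $b=n^{o(1)}$.

All our lower bounds are conditional on the following statement. It is a consequence of the Strong Exponential Time Hypothesis for randomised algorithms [16, 17].

**Hypothesis 2.2 (OV).** For every $\delta>0$ there is $c\ge1$ such that no randomised algorithm solves the following problem in time $O(N^{2-\delta})$. Given two lists $\mathcal A,\mathcal A'$ of $N$ vectors in $\{0,1\}^D$, with $D=\lceil c\log N\rceil$, decide whether $a\cdot a'=0$ for some $a\in\mathcal A$ and $a'\in\mathcal A'$.

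Our main result is the next theorem. Parameters that depend on $n$ are assumed computable in time $O(n)$.

**Theorem 2.3.** *Let $d\ge2$, $L\ge1$ and $\varepsilon\le1/2$ be functions of $n$, with $d$, $L$ and $\log(1/\varepsilon)$ all $n^{o(1)}$. Put*
$$\rho=\frac{(L+\log(1/\varepsilon))\log d}{\log^2n}.$$
*Consider the problem of computing $k(x,y)$ within $\varepsilon$, for $n$-segment paths in $\mathbb R^d$ of length at most $L$.*

1. *It can always be solved deterministically in time $n^{2+o(1)}$.*
2. *If $\rho\to0$, it can be solved deterministically in time $n^{1+o(1)}$.*
3. *If $\rho\to\infty$ and OV holds, it cannot be solved in time $O(n^{2-\delta})$ for any $\delta>0$.*
4. *If $L\log d/\log^2n\to\infty$, the lower bound in part 3 holds even for distinguishing $|k(x,y)-1|\le1/n$ from $k(x,y)\ge n$.*

**Remark 2.4.** For $d=2$ and $L=1$, computing $o(\log^2n)$ digits takes almost linear time, while computing $\log^{2.1}n$ digits takes almost quadratic time. For $d=2$ and $L=\log^{2.1}n$, even a constant-factor approximation takes almost quadratic time. The plane is the first possible case, since in dimension one the kernel depends only on the total increments.

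### 2.1. A quadratic scheme

Part 1 is essentially contained in [1, 2]. We include the argument to account for the cost of arithmetic.

*Proof of Theorem 2.3(1).* The functions $f_j(s,t)=\langle S_j(x)_{0,s},S_j(y)_{0,t}\rangle$ are the terms of the Picard series of the Goursat problem:
$$f_0=1,\qquad f_{j+1}(s,t)=\int_0^s\!\!\int_0^tf_j\,\langle dx,dy\rangle.$$
Parametrise each segment by a unit interval. On each of the $n^2$ cells, $(j!\,2^{bj})^2f_j$ is a polynomial of degree at most $j$ in each variable, with integer coefficients of $O(j(b+\log n))$ bits. Sweeping through the cells, we obtain $f_{j+1}$ exactly with $O(j^2+d)$ operations per cell. Since $|f_j|\le L^{2j}/j!^2$, it suffices to sum $O(L+\log(1/\varepsilon))$ terms. ∎

### 2.2. An almost linear scheme

For $p\ge1$ we measure roughness by the usual control
$$\omega_p(x)=\sum_{j=1}^{\lfloor p\rfloor}\ \sup_{t_0<t_1<\cdots}\ \sum_i\|S_j(x)_{t_i,t_{i+1}}\|^{p/j}.$$
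It is superadditive over subintervals, and $\omega_1=\ell$. Lyons' extension theorem [18, Theorem 2.2.1] gives a constant $C_p$, depending only on $p$, such that
$$\|S_j(x)\|\le C_p^{\,j}\,\omega_p(x)^{j/p}\qquad\text{for all }j\ge1. \tag{2.1}$$

**Theorem 2.5** (proved in Appendix A). *There is a deterministic algorithm that takes $n$-segment paths $x,y$ in $\mathbb R^d$, an error $\varepsilon\le1/2$ and a bound $B\ge\max\{B(x),B(y)\}$, and returns $k(x,y)$ within $\varepsilon$. For all $n\ge2$, $b\ge 2$, $d\ge2$ and $p\ge1$, its running time is at most*
$$\big(n+\omega_p(x)\,\omega_p(y)\big)\,(bd)^{O(1)}\exp\!\big(O_p(\sqrt{H\log d})\big),\qquad H=\log(nB/\varepsilon).$$

The algorithm does not need to know $p$. It uses the parameters
$$\nu=3+\lceil\sqrt{H\log d}\,\rceil,\qquad \sigma=2^{-\nu},\qquad h=\lceil\log n\rceil+\nu,$$
and the least integer $m$ with $(2\sigma)^m\le\varepsilon/(12\cdot8^hB^3)$.

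*Step 1: adaptive blocks.* Pad $x$ to $2^{\lceil\log n\rceil}$ segments and split each into $2^\nu$ equal parts. Build the complete binary tree over these $2^h$ pieces, and compute the signature of every node up to level $m$. Call a node *small* if $\|S_j\|\le\sigma^j$ for $1\le j\le m$, at that node and at all its descendants. Leaves are small, so the maximal small nodes partition $x$. Let $P_1,\dots,P_K$ be their truncated signatures, in order. Define $Q_1,\dots,Q_{K'}$ from $y$ in the same way.

*Step 2: a reduced system.* A *state* is a list $\phi=(\phi^0,\dots,\phi^{K'})$ of tensors of degree at most $m$. For a letter $e$, let $\partial_e$ delete an initial $e$ from a word and annihilate all other words. Put
$$(\mathcal D_e\phi)^j=\partial_e\phi^j+\Big(\sum_{i<j}\phi^i_0\Big)\partial_eQ_j, \tag{2.2}$$
where $\phi_0^i$ is the constant term of $\phi^i$, and the second summand is absent for $j=0$. For a word $w=w_1\cdots w_j$ put $\mathcal D_w=\mathcal D_{w_j}\cdots\mathcal D_{w_1}$, and extend linearly in $w$.

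Start from $\phi=(1,0,\dots,0)$ and apply $\mathcal D_{P_1},\dots,\mathcal D_{P_K}$ in turn. After each application, round to $O(H+h+m\log d)$ binary places, so that the change $\Delta$ satisfies $\sum_j\|\Delta^j\|_1\le\varepsilon/(2^{h+3}B^2)$. Output $\sum_j\phi^j_0$.

*Proof of Theorem 2.3(2).* Apply Theorem 2.5 with $p=1$ and $B=3^{\lceil L\rceil}$. Then $H\log d=O(\log n\log d+\rho\log^2n)=o(\log^2n)$ and $\omega_1(x)\omega_1(y)\le L^2=n^{o(1)}$. ∎

## 3. An orthogonal vectors problem

In this section $\mathcal A,\mathcal A'$ are lists of $N$ vectors in $\{0,1\}^D$. We assume that $N$ is large, $\log N\le D\le N^{1/5}$ and $2\le d\le N$. Implied constants are absolute.

### 3.1. Orthogonality from Lie brackets

We first choose pairwise orthogonal nonzero Lie polynomials $f_{i,\alpha}$ of a common degree $q$, indexed by $i\in\mathbb Z/3$ and $\alpha\in\{0,1\}^s$.

- If $d\ge7$, let $q=1$ and let $s$ be the largest integer with $3\cdot2^s<d$. Take distinct vectors among $e_2,\dots,e_d$.
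- If $d\le6$, let $q=8$ and $s=1$. Take six fixed orthogonal integer combinations of iterated brackets of four $e_1$'s and four $e_2$'s. They exist because, by Witt's formula [19], such brackets span a space of dimension $\frac18\big(\binom84-\binom42\big)=8$.

In both cases $s\le\log d=O(s)$. Let $E$ be the span of the $f_{i,\alpha}$, and let $\Pi$ be the orthogonal projection of $V^{\otimes q}$ onto the words ending in $e_1$.

**Lemma 3.1.** *We have $\|\Pi f\|\le\theta\|f\|$ for $f\in E$, where $\theta=0$ if $d\ge7$ and $\theta<1$ is an absolute constant if $d\le6$.*

*Proof.* The first case is clear. In the second, it suffices to show that no nonzero $f\in E$ has all its words ending in $e_1$. Suppose one does. Choose a word $we_1^j$ of $f$, with $w$ ending in $e_2$ and $j\ge1$ minimal. The shuffle product of $we_1^{j-1}$ and $e_1$ equals $j\,we_1^j$ plus words ending in exactly $j-1$ letters $e_1$. By minimality, $f$ pairs nontrivially with this shuffle. But by Ree's theorem [19], Lie polynomials are orthogonal to the shuffle of any two nonempty words. ∎

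Let $r_0=\lceil D/s\rceil$, and let $r\ge r_0$ be a power of two, to be fixed below. Take a complete binary tree with $r$ leaves. Give the root type $0$, and give the two children of a node of type $i$ the types $i+1$ and $i+2$ in $\mathbb Z/3$. Append zeros to each input vector and cut it into $r_0$ blocks of $s$ bits. For each input vector, label the $j$-th leaf, of type $i$, by

- $f_{i,\alpha}$, if the vector is in $\mathcal A$ and its $j$-th block is $\alpha$;
- $\sum_{\alpha:\,\alpha\cdot\alpha'=0}f_{i,\alpha}$, if the vector is in $\mathcal A'$ and its $j$-th block is $\alpha'$;
- $f_{i,0}$, in both cases, if $j>r_0$.

Label each inner node by the bracket of the labels of its children. Denote the root labels by $u_a$ for $a\in\mathcal A$ and by $u'_{a'}$ for $a'\in\mathcal A'$. They lie in $E^{\otimes r}$ and have degree $M=qr$.

**Lemma 3.2.** *There is an integer $\kappa\ge1$ such that $\langle u_a,u'_{a'}\rangle=0$ if $a\cdot a'\ne0$, and $\langle u_a,u'_{a'}\rangle\ge\kappa$ if $a\cdot a'=0$. Moreover $\kappa\le\|u_a\|^2$ and $\|u_a\|\|u'_{a'}\|\le\kappa\,2^{C_0D}$, for an absolute constant $C_0$.*

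*Proof.* For homogeneous tensors of equal degree,
$$\langle[f,g],[f',g']\rangle=2\langle f,f'\rangle\langle g,g'\rangle-2\langle f,g'\rangle\langle g,f'\rangle. \tag{3.1}$$
We claim that labels of equal height and different types $i\ne i'$ are orthogonal, whichever vectors they come from. This holds at the leaves. At an inner node, the first term of (3.1) vanishes by induction. The second can be nonzero only if $i+1=i'+2$ and $i+2=i'+1$, which is impossible modulo 3.

For equal types, the second term of (3.1) vanishes by the claim. Hence the inner product of any two root labels is $2^{r-1}$ times the product of the inner products of corresponding leaves. Let $\kappa$ be $2^{r-1}$ times the product of the squared norms of the leaves $j>r_0$. A leaf $j\le r_0$ contributes $\|f_{i,\alpha}\|^2\ge1$ to $\langle u_a,u'_{a'}\rangle$ if the two blocks are orthogonal, and $0$ otherwise. Finally, leaf labels have norm between $1$ and $O(\sqrt d)$, and $(O(d))^{r_0}=2^{O(D)}$. ∎

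We now fix $r$ to be the least power of two with $r\ge r_0$ and $\theta^r2^{C_0D}\le N^{-11}$. In both cases $M=O(D/\log d)$.

### 3.2. Brackets from loops

Let $\gamma,\gamma'$ be paths with signatures $G,G'$. Their *commutator* runs through $\gamma$, $\gamma'$, the reverse of $\gamma$ and the reverse of $\gamma'$. Its signature is
$$GG'G^{-1}G'^{-1}=1+[G-1,G'-1]\,G^{-1}G'^{-1}. \tag{3.2}$$
Thus taking commutators brackets the leading terms of signatures. Concatenation adds leading terms of equal degree, and reversal negates them.

To each leaf label $f$ we attach a path whose signature is $1+f$ plus terms of higher degree. If $d\ge7$, this is the segment with increment $f$. If $d\le6$, it is a lattice loop with $O(1)$ steps, built by the three operations above. Scale all leaf paths by a power of two $t_0$, with $1/t_0=O(\sqrt d)$, so that they have length at most $1/20$.

To each inner node attach the commutator of the paths of its children. Call the root paths $\gamma_a$ and $\gamma'_{a'}$. Each has at most $\Gamma=O(r^2)=O(D^2)$ segments.

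**Lemma 3.3.** *The signature $S(\gamma_a)$ equals $1+t_0^Mu_a$ plus terms of degree greater than $M$. Moreover $\|S(\gamma_a)-1\|_1\le4^{-r-1}$ and $B(\gamma_a)\le2$. The same holds for $\gamma'_{a'}$ and $u'_{a'}$.*

*Proof.* The first statement follows from (3.2). Let $\eta_j$ be the maximum of $\|S-1\|_1$ over nodes of height $j$. Then $\eta_0\le e^{1/20}-1\le1/16$. By (3.2) and induction, $\eta_{j+1}\le2\eta_j^2(1+\eta_j)^2\le4\eta_j^2$. Hence $4\eta_j\le4^{-2^j}$, which gives the second statement and $\sum_j\eta_j<0.08$.

Any subpath of $\gamma_a$ consists of at most two parts of leaf paths and at most six complete node paths of each height, possibly reversed. Therefore $B(\gamma_a)\le e^{0.1+6\cdot0.08}<2$. ∎

Let $X$ be the concatenation of all the $\gamma_a$, and $Y$ that of all the $\gamma'_{a'}$. Their signatures vanish in degrees $1,\dots,M-1$, and in degree $M$ they equal
$$U=t_0^M\sum_au_a,\qquad U'=t_0^M\sum_{a'}u'_{a'}.$$
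Put $\mu=\kappa t_0^{2M}$. Lemmas 3.2 and 3.3 give
$$\langle U,U'\rangle=0\ \text{ if there is no orthogonal pair},\qquad\langle U,U'\rangle\ge\mu\ \text{ otherwise}, \tag{3.3}$$
$$2^{-O(D)}\le\mu\le1,\qquad\|U\|,\|U'\|\le N,\qquad\theta^r\|U\|\|U'\|\le\mu N^{-9}. \tag{3.4}$$

### 3.3. Amplification by conjugation

Shrinking $X$ and $Y$ isolates level $M$ but makes the signal tiny. We restore it by conjugating with a straight line.

Let $t=2^{-O(D)}$ be the largest power of two with $8N^3t\le\mu N^{-9}$. For an integer $\Lambda\ge0$, let $x$ take $\Lambda$ unit steps along $e_1$, follow $tX$, and take $\Lambda$ unit steps back. Define $y$ from $tY$ in the same way. Both paths have length at most $2\Lambda+1$, at most $N\Gamma+2\Lambda$ segments, and $b=O(D)$.

**Theorem 3.4.** *With $I=\sum_{j\ge0}\Lambda^{2j}/j!^2$, we have*
$$k(x,y)=1+t^{2M}\big(I^2\langle U,U'\rangle+e^{4\Lambda}\mathcal E\big),\qquad|\mathcal E|\le\mu N^{-8}.$$

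*Proof.* By Lemma 3.3, $S(t\gamma_a)-1$ has $\|\cdot\|_1$-norm at most $t^M$, and its part of degree above $M$ has norm at most $t^{M+1}$. Multiplying out,
$$S(tX)=1+t^MU+R,\qquad\|R\|_1\le Nt^{M+1}+(Nt^M)^2\le2N^2t^{M+1}. \tag{3.5}$$
Likewise $S(tY)=1+t^MU'+R'$. With $\beta=\exp(\Lambda e_1)$ we obtain
$$k(x,y)-1=\big\langle\beta(t^MU+R)\beta^{-1},\ \beta(t^MU'+R')\beta^{-1}\big\rangle.$$
Since $\|\beta^{\pm1}\|_1=e^\Lambda$, the terms containing $R$ or $R'$ contribute at most $8N^3t^{2M+1}e^{4\Lambda}\le t^{2M}e^{4\Lambda}\mu N^{-9}$.

Next expand $\langle\beta U\beta^{-1},\beta U'\beta^{-1}\rangle$ into terms $\langle e_1^iUe_1^j,\,e_1^{i'}U'e_1^{j'}\rangle$. The absolute values of their coefficients sum to $e^{4\Lambda}$. A term vanishes unless $i+j=i'+j'$, and the terms with $i=i'$ add up to $I^2\langle U,U'\rangle$. By symmetry, each remaining term has the form $\langle e_1^vU,U'e_1^v\rangle$ with $v\ge1$. By (3.4) it suffices to prove
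$$|\langle e_1^vU,U'e_1^v\rangle|\le\theta^r\|U\|\|U'\|. \tag{3.6}$$

Suppose that $e_1^vw=w'e_1^v$, for words $w$ of $U$ and $w'$ of $U'$. Both words consist of $r$ blocks of length $q$, and every block contains the same positive number of letters other than $e_1$. Count these letters among the first $jq$ positions on each side, for $1\le j\le r$. This shows that the first $jq-v$ letters of $w$ contain as many of them as its first $jq$ letters. In particular, the letter of $w$ in position $jq$ is $e_1$.

So every block of $w$ ends in $e_1$, and we may replace $U$ by $\Pi^{\otimes r}U$ on the left of (3.6). As $U\in E^{\otimes r}$, Lemma 3.1 gives $\|\Pi^{\otimes r}U\|\le\theta^r\|U\|$. The Cauchy–Schwarz inequality now yields (3.6). ∎

*Proof of Theorem 2.3(3) and (4).* Suppose there is an algorithm with running time $O(n^{2-\delta})$, where $0<\delta<1$. Take $c$ from Hypothesis 2.2 for $\delta/2$. Given an instance, put $n=N\lceil\log N\rceil^3$ and $d=d(n)$. There are two useful choices of $\Lambda$.

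First let $\Lambda=0$. The paths have length at most $1$. By (3.3) and Theorem 3.4, the instance is decided by the value of $k(x,y)$ to within
$$t^{2M}\mu/4=2^{-O(D^2/\log d)}.$$

Second, choose $\Lambda\ge1$ with $N^4\le t^{2M}\mu e^{4\Lambda}\le100N^4$. Then $\Lambda=O(D^2/\log d)$, and $I\ge(\Lambda^\Lambda/\Lambda!)^2\ge e^{2\Lambda-2}/\Lambda$. Hence
$$|k(x,y)-1|\le N^{-3}\ \text{ if there is no orthogonal pair},\qquad k(x,y)\ge N^3\ \text{ otherwise}. \tag{3.7}$$

In both cases the paths have $O(ND^2)$ segments. We pad them to $n$ segments, and the construction takes time $N^{1+o(1)}$. If $\rho\to\infty$, then for large $n$ either $\log(1/\varepsilon)$ or $L$ exceeds any given multiple of $D^2/\log d$, so one of the two choices applies. Under the assumption of part 4, the second applies. The instance is thus decided in time $N^{2-\delta+o(1)}$, contradicting OV. ∎

**Remark 3.5.** The hard instances with $\Lambda=0$ have $\omega_1\le1$ and $H\log d=O(c^2\log^2n)$. So the exponent $O(\sqrt{H\log d})$ in Theorem 2.5 cannot be improved to $o(\sqrt{H\log d})$ under OV.

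## 4. The signature kernel for rough paths

The instances above require either many digits or paths of large size. We now show that the term $\omega_p(x)\omega_p(y)$ in Theorem 2.5 is also necessary, even for paths of bounded size and with $O(\log n)$ digits.

### 4.1. The cost of roughness

**Theorem 4.1.** *Fix $p\ge1$ and $0<\alpha\le1$. Consider planar $n$-segment paths with $B(\cdot)\le5$ and $\omega_p(\cdot)\le n^\alpha$. For every $C$, their kernel can be computed within $n^{-C}$ in time $n^{\max\{1,2\alpha\}+o(1)}$. If OV holds and $\alpha>1/2$, then for every $\delta>0$ there is $C$ for which time $O(n^{2\alpha-\delta})$ does not suffice.*

We shall isolate level $M$ by interpolation instead of by shrinking.

**Lemma 4.2.** *Let $F$ be entire, and let $A$ be the mean of $|F|$ on the circle $|\zeta|=8$. Let $0<\tau\le1$ and $z_j=\tau j/J$ for $0\le j<J$. If $P$ is a polynomial of degree less than $J$ with $|P(z_j)-F(z_j)|\le\varepsilon$ for all $j$, then*
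$$|P(z)-F(z)|\le2A\,3^{-J}+\varepsilon\,(4e/\tau)^J\qquad\text{for }|z|\le1.$$

*Proof.* Put $\pi(z)=\prod_j(z-z_j)$. By Hermite's formula, the exact interpolant differs from $F(z)$ by
$$\frac1{2\pi i}\oint_{|\zeta|=8}\frac{\pi(z)}{\pi(\zeta)}\frac{F(\zeta)}{\zeta-z}\,d\zeta,$$
which has modulus at most $\frac87A(2/7)^J$. The moduli of the Lagrange basis polynomials at $z$ sum to at most
$$(2J/\tau)^{J-1}\sum_j\frac1{j!\,(J-1-j)!}=\frac{(4J/\tau)^{J-1}}{(J-1)!}\le(4e/\tau)^J.\qquad∎$$

In the rest of this section, $X$ and $Y$ are the paths of Section 3.2 for $d=2$ and $D=\lceil c\log N\rceil$. Constants may depend on $c$. Here $r\ge D\ge\log N$, so Lemma 3.3 gives
$$\|S(\gamma_a)-1\|_1\le N^{-2},\qquad B(X)\le4(1+N^{-2})^N\le5, \tag{4.1}$$
and likewise for $Y$. These bounds survive scaling by any complex number of modulus at most $1$. For complex paths we extend $k$ bilinearly and use Hermitian norms.

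**Lemma 4.3.** *There is $C=C(c)$ such that the instance can be decided in polylogarithmic time from $O(\log N)$ values $k(\lambda X/8,Y/8)$, each known within $N^{-C}$. The numbers $\lambda\in[0,1]$ are dyadic, with $O(\log\log N)$ bits.*

*Proof.* The function $F(\lambda)=k(\lambda X/8,Y/8)$ is entire, and $|F|\le25$ on $|\lambda|\le8$ by (4.1). Its coefficient of $\lambda^M$ is $64^{-M}\langle U,U'\rangle$. By (3.3) and (3.4), this is either $0$ or at least $64^{-M}\mu=N^{-O(1)}$.

Apply Lemma 4.2 with $\tau=1$, a large enough power of two $J=O(\log N)$, and $\varepsilon=N^{-C}$ with $C$ large enough. Then $|P-F|\le64^{-M}\mu/4$ on the unit disc. By Cauchy's estimate, the coefficient of $\lambda^M$ in $P$ decides the instance. ∎

*Proof of Theorem 4.1.* The upper bound is Theorem 2.5. For the lower bound, choose $0<\delta'<\min\{\delta,2-1/\alpha\}$, take $c$ from Hypothesis 2.2 for $\delta'$, and take $C$ from Lemma 4.3. Pad the paths of that lemma to $n=\lceil(N\log^3N)^{1/\alpha}\rceil$ segments.

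These paths have size at most $5$. On a subpath of length $l$ we therefore have $\|S_j\|^{p/j}\le\min\{l,5\}^p\le5^pl$. Hence $\omega_p\le p\,5^pN\Gamma\le n^\alpha$ for large $N$. An algorithm with running time $O(n^{2\alpha-\delta})$ would decide the instance in time
$$N^{2-\delta/\alpha+o(1)}+N^{1/\alpha+o(1)}=O(N^{2-\delta'}),$$
contradicting OV. ∎

### 4.2. Brownian motion

One might hope that the quadratic barrier affects only contrived inputs. It does not. Let $W,W'$ be the piecewise linear interpolations, at the times $i/n$, of two independent standard planar Brownian motions on $[0,1]$.

**Theorem 4.4.** *Suppose an algorithm is given the increments of $W$ and $W'$ to $\lceil\log^3n\rceil$ binary places. It must return $k(W,W')$ within $\varepsilon=\varepsilon(n)\le1/2$, except with probability $1/\log^2n$ over the paths and its own randomness.*

1. *If $\log(1/\varepsilon)=o(\log^2n)$, time $n^{1+o(1)}$ suffices.*
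2. *If $\log(1/\varepsilon)/\log^2n\to\infty$ and OV holds, time $O(n^{2-\delta})$ does not suffice for any $\delta>0$.*

**Lemma 4.5.** *Let $n\ge N\Gamma^2$. Let $\gamma$ be $zX$ or $zY$ with $|z|\le1$, padded with zero increments to $n$ segments on the time grid $i/n$. Then $\mathbb E\|S(\gamma+\zeta W)\|^2=O(1)$, uniformly for $|\zeta|\le9$. For $\gamma=0$, the same bound holds on every interval between grid points.*

*Proof.* Split the time interval into blocks, one for each of the $N$ root loops and one for each padding segment. Consider a block with $j\le\sqrt n$ segments. Let $G$ and $G^0$ be the signatures of $\gamma+\zeta W$ and of $\gamma$ on this block, and let $l$ be the length of $\zeta W$ on it.

The variable $l$ is $|\zeta|j/\sqrt n$ times an average of norms of standard Gaussian vectors. Hence $\mathbb E\,l^2e^{4l}=O(j^2/n)$. Apply (1.2) on the block, where $\gamma$ has size at most $2$. Since $\mathbb ET_1=0$,
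$$\|\mathbb EG-G^0\|_1\le2\,\mathbb E(e^{2l}-1-2l)=O(j^2/n),$$
$$\mathbb E\|G-G^0\|_1^2\le4\,\mathbb E(e^{2l}-1)^2=O(j^2/n).$$

Let $Z$ be the product of the signatures of the earlier blocks. It is independent of $G$, so by (1.1),
$$\mathbb E\|ZG\|^2=\mathbb E\|Z\,\mathbb EG\|^2+\mathbb E\|Z(G-\mathbb EG)\|^2\le\mathbb E\|Z\|^2\big(\|\mathbb EG\|_1^2+\mathbb E\|G-\mathbb EG\|_1^2\big).$$
By (4.1), the last factor is $1+O(1/N)$ for each of the $N$ loops. It is $1+O(1/n)$ for each padding segment. The product of these factors is $O(1)$. If $\gamma=0$, use single segments as blocks. ∎

*Proof of Theorem 4.4.* (1) By the Cauchy–Schwarz inequality, $\|S(W)_{s,t}\|_1\le2\|S(2W)_{s,t}\|$. By Lemma 4.5 and a union bound, with probability $1-O(n^{-2})$ these norms are at most $n^2$ for all grid points $s\le t$. With probability $1-O(1/n)$, all increments have norm at most $1/2$ and $\ell(W)\le2\sqrt n$. In that case $B(W)\le en^2$, and the same holds for $W'$.

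By (1.2), the rounded paths then have size at most $3n^2$, and rounding changes the kernel by at most $n^{O(1)}2^{-\log^3n}\le\varepsilon/2$. Apply Theorem 2.5 with $p=1$, aborting if its time bound is exceeded. Here $\omega_1(W)\omega_1(W')=O(n)$ and $H=o(\log^2n)$.

(2) Suppose such an algorithm exists, with $0<\delta<1$. Take $c$ for $\delta/2$, and put $n=N\lceil\log N\rceil^5$. By Lemma 4.3, it suffices to compute $k(x,y)$ within $N^{-C}$ for $x=\lambda X/8$ and $y=Y/8$. Sample $W,W'$ and consider the entire function
$$F(z)=k\big((1-z)W+zx,\ (1-z)W'+zy\big),\qquad F(1)=k(x,y).$$
By Lemma 4.5, $\mathbb E|F(z)|=O(1)$ on $|z|=8$. So the mean $A$ in Lemma 4.2 is at most $n$ with probability $1-O(1/n)$.

Let $\tau$ be the largest power of two not exceeding $n^{-2}$. For $0\le z\le\tau$, the increments of the two arguments of $F$ have $4n$ independent Gaussian coordinates, with means $O(z)$ and variance $(1-z)^2/n$. Their relative entropy with respect to the law of $(W,W')$ is $O(n^2z^2)$. By Pinsker's inequality, the total variation distance is $O(1/n)$. The algorithm therefore returns $F(z)$ within $\varepsilon$, except with probability $O(1/\log^2n)$. Sampling the Gaussians to polylogarithmically many bits affects this probability negligibly.

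Choose a power of two $J=O(\log N)$ with $2n\,3^{-J}\le N^{-C}/2$, and run the algorithm at the $J$ nodes of Lemma 4.2. All runs succeed with probability $1-O(1/\log n)$. Since $\varepsilon(4e/\tau)^J=\varepsilon\,2^{O(\log^2n)}\le N^{-C}/2$ for large $n$, we obtain $F(1)$ within $N^{-C}$.

Taking the median of $O(\log N)$ independent repetitions makes all the values required by Lemma 4.3 accurate with high probability. The total time is $N^{2-\delta+o(1)}$, contradicting OV. ∎

## 5. Data science applications

### 5.1. The truncated kernel

Each of the two classical methods for the truncated kernel turns out to be optimal in its own range.

**Corollary 5.1.** *Let $d\ge2$ and $m$ be $n^{o(1)}$. For $n$-segment paths, $\sum_{j\le m}\langle S_j(x),S_j(y)\rangle$ can be computed exactly in time $n^{2+o(1)}$, and in time $n^{1+o(1)}$ if $m\log d=o(\log n)$. If $m\log d/\log n\to\infty$ and OV holds, time $O(n^{2-\delta})$ does not suffice for any $\delta>0$.*

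*Proof.* The upper bounds follow from Section 2.1 and from computing signatures explicitly. For the lower bound, note that $M=O(D/\log d)\le m$ for large $n$. Truncation only reduces the remainders in (3.5), so the reduction with $\Lambda=0$ applies unchanged. ∎

### 5.2. The maximum mean discrepancy

For two samples of $m$ paths, put $\mathrm{MMD}^2=\|\frac1m\sum_iS(x_i)-\frac1m\sum_iS(y_i)\|^2$. The usual method solves $O(m^2)$ Goursat problems. The next result shows that no polynomial saving can come from sharing work between them.

**Corollary 5.2.** *Fix $g\ge0$, let $m=\lceil n^g\rceil$, and suppose $L/\log^2n\to\infty$. Under OV, there is no $\delta>0$ for which $\mathrm{MMD}^2$ can be computed within $1$ in time $O((mn)^{2-\delta})$, for samples of planar $n$-segment paths of length at most $L$.*

*Proof.* Put $n=\lceil(N\log^3N)^{1/(1+g)}\rceil$, so that $mn=N^{1+o(1)}$ and $m\le N$. Split each list into $m$ nearly equal groups. Build paths $x_i,y_i$ from the groups, using the values of $t$ and $\Lambda$ that give (3.7) for the whole instance. Each path has at most $n$ segments.

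We have $\sum_i(S(x_i)-1)=\beta(t^MU+R)\beta^{-1}$, where $R$ satisfies the bound in (3.5), and similarly for the $y_i$. By the proof of Theorem 3.4, the quantity
$$\Big\langle\frac1m\sum_iS(x_i)-1,\ \frac1m\sum_iS(y_i)-1\Big\rangle$$
has modulus at most $N^{-3}$ if there is no orthogonal pair, and is at least $N-1$ otherwise. By polarisation it is determined by three discrepancies: that between the two samples, and that between each sample and a sample of constant paths. ∎

### 5.3. Lifting by a Gaussian kernel

In practice the data are often lifted first by a static kernel [1, 2]. The fast scheme covers this case.

**Corollary 5.3.** *Fix $C$. Take two time series of $n$ points in the unit ball of $\mathbb R^d$, with $d=O(\log n)$. Let $x,y$ be the piecewise linear paths through their images under the feature map of $e^{-|a-a'|^2/2}$. If $B(x),B(y)\le n^C$, then $k(x,y)$ can be computed within $n^{-C}$ in time $(n+\ell(x)\ell(y))\,n^{o(1)}$.*

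*Proof.* The feature map has coordinates $e^{-|a|^2/2}a^\alpha/\sqrt{\alpha!}$, for $\alpha\in\mathbb N^d$. Discarding those with $|\alpha|>j$ moves each point by at most $(\sum_{i>j}1/i!)^{1/2}$. For any fixed $C'$, this is below $n^{-C'}$ for some $j=O(\log n/\log\log n)$. There remain $\binom{d+j}j=n^{o(1)}$ coordinates.

Round these coordinates to $O(\log n)$ places, and bisect the segments so that they have length at most $1$. For large $C'$, (1.2) shows that the kernel, the sizes and the lengths change by at most $n^{-C-1}$. Now apply Theorem 2.5 with $p=1$ and $H=O(\log n)$. ∎

## 6. Conclusion

Under OV, the signature kernel passes from almost linear to almost quadratic time when $(L+\log(1/\varepsilon))\log d$ crosses $\log^2n$. Above this threshold, solving the Goursat problem on the full grid is optimal, and in the plane the same threshold in the number of digits holds for Brownian inputs. For planar paths of bounded size and inverse polynomial accuracy, the optimal time is $n+\omega_p(x)\omega_p(y)$ up to subpolynomial factors.

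Our results are asymptotic, and we make no claim about practical running times. Two questions remain open: the exact exponent when $\rho$ tends to a positive constant, and the cost of approximating the normalised kernel $k(x,y)/\sqrt{k(x,x)k(y,y)}$ of long paths to a constant error.

## References

1. C. Salvi, T. Cass, J. Foster, T. Lyons, W. Yang. The Signature Kernel is the solution of a Goursat PDE. *SIAM J. Math. Data Sci.* 3, 2021.
2. F. J. Király, H. Oberhauser. Kernels for sequentially ordered data. *J. Mach. Learn. Res.* 20, 2019.
3. T. Cass, F. Piatti, J. Pei. Numerical schemes for signature kernels. arXiv:2502.08470.
4. M. Tamayo-Rios, A. Schell, R. Alaifari. Scalable signature kernel computations via local Neumann series expansions. *NeurIPS*, 2025.
5. C. Tóth, H. Oberhauser, Z. Szabó. Random Fourier signature features. *SIAM J. Math. Data Sci.* 7, 2025.
6. M. Lemercier, T. Lyons, C. Salvi. Log-PDE methods for rough signature kernels. arXiv:2404.02926.
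7. A. Backurs, P. Indyk. Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). *STOC*, 2015.
8. A. Abboud, A. Backurs, V. Vassilevska Williams. Tight hardness results for LCS and other sequence similarity measures. *FOCS*, 2015.
9. K. Bringmann, M. Künnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. *FOCS*, 2015.
10. A. Backurs, P. Indyk, L. Schmidt. On the fine-grained complexity of empirical risk minimization: kernel methods and neural networks. *NeurIPS*, 2017.
11. A. Aggarwal, J. Alman. Optimal-degree polynomial approximations for exponentials and Gaussian kernel density estimation. *CCC*, 2022.
12. D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *J. Comput. System Sci.* 38, 1989.
13. R. J. Lipton. New directions in testing. In *Distributed Computing and Cryptography*, AMS, 1991.
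14. S. Aaronson, A. Arkhipov. The computational complexity of linear optics. *Theory Comput.* 9, 2013.
15. M. Ball, A. Rosen, M. Sabin, P. N. Vasudevan. Average-case fine-grained hardness. *STOC*, 2017.
16. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. System Sci.* 63, 2001.
17. R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoret. Comput. Sci.* 348, 2005.
18. T. Lyons. Differential equations driven by rough signals. *Rev. Mat. Iberoamericana* 14, 1998.
19. C. Reutenauer. *Free Lie Algebras*. Oxford University Press, 1993.

## Appendix A. Analysis of the numerical scheme

We prove Theorem 2.5, in the notation of Section 2.2. Statements about $x$ and the $P_i$ also hold for $y$ and the $Q_j$.

**Lemma A.1.** *Every product $P_i\cdots P_j$ of consecutive blocks is within $\varepsilon/(6B)$, in $\|\cdot\|_1$, of the signature of the corresponding subpath. In particular its norm is at most $2B$. Moreover*
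$$K\le\min\{2^h,\ 1+h\,(C_p/\sigma)^p\,\omega_p(x)\}.$$

*Proof.* Put $\tau=(2\sigma)^m$. We claim that at a small node of height $j$, the part of the signature above level $m$ has $\|\cdot\|_1$-norm at most $4^j\tau$. This is clear at a leaf.

For the induction step, write the signatures of the two children as $A_1+R_1$ and $A_2+R_2$, where $A_i$ is the truncation at level $m$. Since $\sigma\le1/8$, we have $\|A_i\|_1\le8/7$. The part of $A_1A_2$ above level $m$ has norm at most $\sum_{i>m}(i+1)\sigma^i\le\tau$. With $\xi=4^j\tau\le1/2$, the part of the parent's signature above level $m$ has norm at most
$$\tau+\tfrac{16}7\xi+\xi^2\le\tau+3\xi\le4^{j+1}\tau.$$

So each $P_i$ is within $\eta=4^h\tau\le\varepsilon/(12\cdot2^hB^3)$ of the signature of its block. Expand a product of consecutive $P_i$ in these errors. A term with $v$ errors contains at most $v+1$ signatures of subpaths, each of norm at most $B$. Since $K\le2^h$, the total error is at most
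$$B\big((1+B\eta)^K-1\big)\le2KB^2\eta\le\varepsilon/(6B).$$

Finally, $K-1$ equals the number of nodes that are not small. A minimal such node has $\|S_j\|>\sigma^j$ for some $j$. By (2.1), the corresponding subpath has $\omega_p>(\sigma/C_p)^p$. The minimal nodes are disjoint, so there are at most $(C_p/\sigma)^p\omega_p(x)$ of them. Every node that is not small lies on the path from one of them to the root, and each such path has at most $h$ nodes. ∎

**Lemma A.2.** *The output is within $\varepsilon/2$ of $\langle P_1\cdots P_K,\,Q_1\cdots Q_{K'}\rangle$. Every rounded state satisfies $\|\phi^j\|_1=O(B^3)$ for all $j$.*

*Proof.* Let $\partial_g$ be the adjoint of left multiplication by $g$. For letters this agrees with Step 2. We have $\partial_{gg'}=\partial_{g'}\partial_g$ and $\|\partial_gf\|_1\le\|g\|_1\|f\|_1$. For a letter $e$ we also have $\partial_e(ff')=(\partial_ef)f'+f_0\,\partial_ef'$. Define
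$$\Xi_j(\phi)=\sum_{i\le j}\phi^i\,Q_{i+1}\cdots Q_j,\qquad\text{so that}\qquad\Xi_j(\phi)=\Xi_{j-1}(\phi)Q_j+\phi^j.$$
The constant term of $\Xi_{j-1}(\phi)$ is $\sum_{i<j}\phi_0^i$. Induction on $j$ and (2.2) therefore give $\Xi_j\mathcal D_e=\partial_e\Xi_j$. Hence $\Xi_j\mathcal D_P=\partial_P\Xi_j$ for every polynomial $P$.

Let $\Delta_v$ be the change made by the $v$-th rounding. After $i$ steps, the state satisfies
$$\Xi_j(\phi)=\partial_{P_1\cdots P_i}(Q_1\cdots Q_j)+\sum_{v\le i}\partial_{P_{v+1}\cdots P_i}\,\Xi_j(\Delta_v).$$
By Lemma A.1, the first term has norm at most $4B^2$. The sum has norm at most $K\cdot4B^2\cdot\varepsilon/(2^{h+3}B^2)\le\varepsilon/2$.

Taking $i=K$ and $j=K'$ and reading off the constant term gives the first statement. The second follows from $\phi^j=\Xi_j(\phi)-\Xi_{j-1}(\phi)Q_j$. ∎

*Proof of Theorem 2.5.* By Lemmas A.1 and A.2, the total error is at most $\frac{\varepsilon}{6B}(2B+B)+\frac\varepsilon2=\varepsilon$.

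Step 1 takes $O(2^hmd^m)$ arithmetic operations. Using prefix sums, one application of $\mathcal D_e$ takes $O(K'd^m)$ operations. One application of $\mathcal D_{P_i}$ needs $O(d^m)$ of these, since each word extends a shorter one. So Step 2 takes $O(KK'd^{2m})$ operations. By Lemma A.1,
$$KK'\le K+K'+(K-1)(K'-1)\le2^{h+1}+h^2(C_p/\sigma)^{2p}\,\omega_p(x)\,\omega_p(y).$$

At every node, $j!\,2^{(b+\nu)j}S_j$ has integer coordinates. Between two roundings, at most $m$ operators $\mathcal D_e$ are composed, starting from a state bounded as in Lemma A.2. All numbers can thus be stored exactly with $(b+H+\nu+m\log d)^{O(1)}$ bits.

Finally, $m=O(1+H/\nu)$ and $2^h\le2n/\sigma$. Each of $d^m$, $1/\sigma$, $h$, $m$ and $H$ is at most $d^{O(1)}\exp(O(\sqrt{H\log d}))$, and the stated running time follows. ∎
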